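# Exact Inequality Indices of Fiber Bundle Model Avalanches and Safe Loading of Materials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inequality among the avalanches that precede fracture can be measured by the Kolkata index $k$ and the Hirsch index $h$, which were devised for wealth and citations. For a Fiber Bundle Model (FBM) of $N$ fibers with equal load sharing, simulations suggested the terminal values $k_c\simeq0.62$ and $h_c\sim\sqrt N/\log N$. A later calculation, which neglects fluctuations, gave the inverse golden ratio and $h_c\sim N^{1/3}$. We derive the large-$N$ laws of both indices in the random bundle. Under quasi-static loading, $k_c=1/(3-2\ln2)$ for uniform thresholds, and $k_c$ rises from $1-1/e$ to $2/3$ as the Weibull modulus goes from $1$ to $\infty$. Other distributions give every value in $(1/2,1)$. For any fixed load step, $h_c$ grows as $N^{2/5}$ with an explicit prefactor. A cube-root law holds only for steps much larger than $N^{1/5}$. We also find the limiting distribution of the terminal $k$. Finally, we prove that stopping at $k=0.63$ is asymptotically safe for every Weibull bundle of modulus at least one, whatever its scale, and uses more than 98% of its strength.

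## I. Introduction

A disordered solid under growing load accumulates damage in bursts. Most are small, but large ones become more frequent as the solid approaches failure. The FBM is the simplest model of this process (see e.g., [1]). When the load is raised just enough to break one fiber, the avalanche sizes follow a power law with exponent $5/2$ [2]. When it is raised in large equal steps, the observed exponent is $3$ [3,4]. The change between the two was studied numerically in [5].

Biswas and Chakrabarti [6] proposed to monitor the inequality of the avalanches through the Kolkata index [7] and the Hirsch index [8]. In quasi-static simulations they found a nearly universal terminal value $k_c=0.62\pm0.03$, and the scaling $h_c\sim\sqrt N/\log N$. They also found that monitoring $k$ permits a higher safe load than monitoring the load itself. A sizeable literature has followed (see [9] for a review).

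The closest analytical work is by Diksha, Kundu, Chakrabarti and Biswas [10]. They considered equal load steps and replaced each avalanche by the mean response of a bundle with uniform thresholds. They obtained $k_c=(\sqrt5-1)/2$ and $h_c\sim N^{1/3}$, and argued that these hold for a broad class of distributions. That calculation omits the randomness of the avalanches and does not cover the quasi-static loading of [6].

In this work we keep the randomness and treat both kinds of loading together. This gives exact terminal values, and shows when $k_c$ is nearly universal and when it is not. It also corrects both proposed scalings of $h_c$, and turns the stopping rule of [6] into a theorem. The formulas of [10] reappear as a special case with large steps.

We first define the model and reduce a single load step to a branching process. We then derive the laws of $k$ and $h$, and apply them to safe loading. A comparison with the earlier simulations closes the paper.

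## II. Method

The fibers have independent thresholds $\xi_1,\dots,\xi_N$ with distribution function $F$, and share a total load $W$ equally. We call the load $x$ per intact fiber the strain. Let $n(x)$ be the number of thresholds not exceeding $x$, and put

$$G(x)=x\,[N-n(x)],\qquad M(x)=\sup_{y\le x}G(y).\tag{1}$$

Under load $W$ the bundle comes to rest at the first $x$ with $G(x)=W$. The stable strains are therefore those with $G=M$. The strength $W_c=\sup G$ is reached at a random strain $X_c$.

The load is raised in steps of size $\delta=\delta_N$. Each step that breaks at least one fiber is an avalanche, except the final catastrophic one. Quasi-static loading is denoted by $\delta=0$. At fixed $N$, the avalanche record for step $\delta$ equals the quasi-static record with probability tending to one as $\delta\to0$. Hence a limit theorem valid for every sequence $\delta_N\to0$ also holds for quasi-static loading.

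We define the hazard rate, the branching ratio and the mean load curve by

$$r(x)=\frac{F'(x)}{1-F(x)},\qquad a(x)=x\,r(x),\qquad \sigma(x)=x[1-F(x)].\tag{2}$$

Thus $\sigma'=(1-F)(1-a)$. We make two assumptions throughout.

1. The function $a$ is nondecreasing, equals $1$ at $x_c$, and is continuously differentiable near $x_c$, with $\lambda\equiv x_ca'(x_c)>0$.
2. For some $b>x_c$ with $F(b)<1$, the function $r$ has bounded variation on $[0,b]$. It vanishes below a cutoff $x_0\in[0,x_c)$ and is positive above it.

These cover the uniform distribution on $(0,1)$ and the Weibull distributions $F=1-e^{-x^m}$ with $m\ge1$. We write $\sigma_c=\sigma(x_c)$, $F_c=F(x_c)$ and $U=1-F_c$. Limits are taken as $N\to\infty$, in probability unless stated otherwise. The symbols $O_P$ and $o_P$ have their usual meaning, and $c,C$ denote positive constants.

Let $A(s)$ be the number of avalanches so far of size at least $s$. There are $t=A(1)$ avalanches, containing $n=\sum_sA(s)$ fibers. The Lorenz function $L(p)$ is the share of these fibers contained in the smallest $pt$ avalanches, interpolated linearly. The indices are defined by

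$$1-L(k)=k,\qquad h=\max\{s:A(s)\ge s\}.$$

If $t_1$ avalanches have size one, then $L(p)\ge pt/n$, with equality for $p\le t_1/t$. Therefore

$$k\le\frac{n}{n+t},\qquad\text{with equality if }\ \frac{t_1}{t}\ge\frac{n}{n+t}.\tag{3}$$

We use some standard facts about the load curve. By assumption 1 the thresholds have finite mean, so $G/N\to\sigma$ uniformly. The Dvoretzky–Kiefer–Wolfowitz inequality gives, uniformly on $[0,b]$,

$$n=NF+O_P(\sqrt N),\qquad M(x)=N\sigma(\min(x,x_c))+O_P(\sqrt N).\tag{4}$$

Daniels [11] proved that $(W_c-N\sigma_c)/\sqrt N$ is asymptotically normal, with variance $x_c^2F_cU$. Near its maximum, $G$ is a Brownian motion with parabolic drift [12]. We use this in the form given by Theorem 1.1 of Kim and Pollard [13], applied to $G(x)=\sum_ix\mathbf 1\{\xi_i>x\}$. In distribution, on compact sets of $u$,

$$\frac{G(x_c+uN^{-1/3})-G(x_c)}{N^{1/3}}\Rightarrow\sqrt{x_cU}\,B(u)-\frac{U\lambda}{2x_c}u^2,\tag{5}$$

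and

$$N^{1/3}(X_c-x_c)\Rightarrow x_c\Big(\frac{4}{U\lambda^2}\Big)^{1/3}Z.\tag{6}$$

Here $B$ is a two-sided Brownian motion. The variable $Z=\arg\max_u[B(u)-u^2]$ has Chernoff's distribution, which is continuous and symmetric.

Descriptions of bursts by random walks and branching are well known (see e.g., [1,14]). We need a version with controlled errors. Let $S_i=E_1+\dots+E_i$, where the $E_i$ are independent unit exponentials, and set

$$T_s(\theta,a)=\Pr[S_i\le\theta+(i-1)a\ \text{ for all } i\le s].$$

This is $\Pr(Y\ge s)$, where $Y$ is the total size of a branching process with Poisson($\theta$) ancestors and Poisson($a$) offspring. The variable $Y$ has the generalized Poisson law [15],

$$\Pr(Y=j)=\theta(\theta+ja)^{j-1}e^{-\theta-ja}/j!.\tag{7}$$

For $\varepsilon=1-a>0$, its first three cumulants are $\theta/\varepsilon$, $\theta/\varepsilon^3$ and $\theta(1+2a)/\varepsilon^5$. Markov's inequality for $Y^3$ gives

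$$T_s\le s^{-3}\left(3\theta\varepsilon^{-5}+3\theta^2\varepsilon^{-4}+\theta^3\varepsilon^{-3}\right).\tag{8}$$

For $a\ge1/2$, Stirling's inequality bounds (7) by $\theta j^{-3/2}$. For $a>1$, one ancestor has infinite progeny with a probability $\rho$ satisfying $a=-\rho^{-1}\ln(1-\rho)\ge1+\rho/2$. Hence

$$T_s\le\theta\left[3s^{-1/2}+2(a-1)_+\right]\qquad(a\ge1/2).\tag{9}$$

**Lemma.** *Suppose a load step starts at strain $x$ with $R\ge s$ intact fibers. Put $y_i=(Rx+\delta)/(R-i+1)$, and*

$$r_-=\inf_{[x,y_s]}r,\qquad r_+=\frac{R}{R-s+1}\sup_{[x,y_s]}r.$$

*Given the past, the probability $P$ that the step breaks at least $s$ fibers satisfies*

$$T_s(\delta r_-,xr_-)\le P\le T_s(\delta r_+,xr_+).\tag{10}$$

*Proof.* Given the past, the surviving thresholds are independent and conditioned to exceed $x$. Let $\xi_{(i)}$ be the $i$th smallest. The exponential representation of order statistics gives

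$$\int_x^{\xi_{(i)}}r\,dy=\sum_{j\le i}\frac{E_j}{R-j+1}\in\Big[\frac{S_i}{R},\ \frac{S_i}{R-i+1}\Big].$$

At least $s$ fibers break exactly when $\xi_{(i)}\le y_i$ for all $i\le s$. Also $y_i-x=[\delta+(i-1)x]/(R-i+1)$. The event is therefore implied by $S_i\le r_-[\delta+(i-1)x]$ for all $i\le s$. It implies the same inequalities with $r_+$ in place of $r_-$. ∎

Let $P_\ell$ denote this probability for step $\ell$. Apart from the catastrophic step, $A(s)-\sum_\ell P_\ell$ is a martingale whose conditional variances sum to at most $\sum_\ell P_\ell$. Stopping it and applying Chebyshev's inequality shows that, for deterministic $\Theta_N\to\infty$,

$$\sum_\ell P_\ell/\Theta_N\to\text{const}\quad\Longrightarrow\quad A(s)/\Theta_N\to\text{the same constant}.\tag{11}$$

The number of steps that start below strain $y$ is $M(y)/\delta+O(1)$, so (4) controls where the steps occur.

## III. Analytical Studies for $h$ and $k$ indices in FBM

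We begin with the whole Lorenz curve. Its limit determines $k$, and also the Gini index.

**Result 1.** *(a) Let $\delta_N\to\delta<\infty$. Load the bundle to $N\sigma(x)$ with $x_0<x<x_c$, or up to failure, in which case put $x=x_c$. Then*

$$\frac{A(s)}N\to\alpha(s)=\int_0^x\frac{T_s(\delta r(y),a(y))}{\delta}\,\sigma'(y)\,dy,\tag{12}$$

*where the integrand is read as a limit if $\delta=0$. The function $L$ converges uniformly to the Lorenz function of the size distribution with tail $\alpha(s)/\alpha(1)$, and $k$ converges to its Kolkata index.*

*(b) Let $\delta_N\to\infty$ with $\delta_N=o(N)$. Suppose $x_0=0$ and $r$ is nondecreasing. Then the terminal Lorenz function converges to the curve*

$$L\big(\sigma(x)/\sigma_c\big)=F(x)/F_c,\qquad0\le x\le x_c.\tag{13}$$

*Proof.* (a) Give each step the weight $\delta_N/N$. By (4), the weighted distribution of starting strains converges to $\sigma'(y)dy$ on $[0,x]$.

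For fixed $s$, the interval in the Lemma shrinks to a point. Divide both bounds in (10) by $\delta_N$. They remain bounded, since $T_s\le\theta$. Along any strains tending to a continuity point $y$ of $r$, both converge to $T_s(\delta r(y),a(y))/\delta$. Since $r$ has only countably many discontinuities, $\sum_\ell P_\ell/N\to\alpha(s)$. Now (11) gives (12).

The mean of (7) gives $\sum_s\alpha(s)=\int_0^xr\sigma'/(1-a)\,dy=F(x)$. By (4) this is also the limit of $n/N$. Thus the size distribution converges together with its mean, and its quantile function converges in $L^1$. The Lorenz function is the normalized integral of the quantile function, so it converges uniformly. The root $k$ of $1-p-L(p)$ converges because this function has slope at most $-1$.

(b) Put $\chi=r/(1-a)$, which is strictly increasing on $(0,x_c)$. At a continuity point $y\in(0,x_c)$, take $s=\lceil u\delta_N\rceil$ in (10). Divided by $\delta_N$, both bounding variables have mean tending to $\chi(y)$ and variance $O(1/\delta_N)$. Hence $P_\ell\to\mathbf 1\{\chi(y)>u\}$ when $\chi(y)\ne u$. For $s=1$ we have $P_\ell\to1$.

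By (11), the sizes divided by $\delta_N$ have the limiting law of $\chi(y)$, with $y$ drawn from $\sigma'(y)dy/\sigma_c$. The means converge too, since $n/N\to F_c$ and $\chi\sigma'=F'$. Integrating the quantile function gives (13). ∎

For quasi-static loading, (7) and (12) give

$$\alpha(s)-\alpha(s+1)=\int_0^x(1-a)\frac{(sa)^{s-1}e^{-sa}}{s!}\,dF.\tag{14}$$

This is the Hemmer–Hansen formula for the mean avalanche counts [2]. Although (14) is an infinite family of integrals, its Kolkata index often depends on just one number. Let

$$\bar a(x)=\frac1{F(x)}\int_0^xa\,dF$$

be the mean branching ratio of the broken fibers. We call a threshold distribution *convex* if $x_0=0$ and $a$ is a convex function of $F$ on $[0,x_c]$. The uniform distribution is convex, since $a=F/(1-F)$. So are the Weibull distributions with $m\ge1$, since $a=-m\ln(1-F)$.

**Result 2.** *Under quasi-static loading of a convex distribution, the limit of $k$ at strain $x\in(0,x_c]$ is $1/[2-\bar a(x)]$. In particular,*

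$$k_c=\frac1{2-\bar a(x_c)}\le\frac23.\tag{15}$$

*The bound is attained by $F=x^m/(1+x^m)$ for every $m>1$. Without convexity, $k_c$ takes every value in $(1/2,1)$.*

*Proof.* Result 1 gives $t/n\to1-\bar a(x)$, so $n/(n+t)\to1/[2-\bar a(x)]$. We check the equality condition in (3).

Convexity and $a(0)=0$ imply that the values of $a$ among the broken fibers have a nonincreasing density $w(a)$ on $[0,a(x)]$. Extend it by zero to $[0,1]$. Then

$$\bar a(x)\le a(x)/2\le1/2.\tag{16}$$

Both $w(a)$ and $e^{-a}$ are nonincreasing. Chebyshev's integral inequality with weight $1-a$, together with (14), gives

$$\lim\frac{t_1}t=\frac{\int_0^1(1-a)e^{-a}w\,da}{\int_0^1(1-a)w\,da}\ge\frac{\int_0^1(1-a)e^{-a}da}{\int_0^1(1-a)\,da}=\frac2e>\frac23.\tag{17}$$

Thus equality holds in (3) with probability tending to one. For $F=x^m/(1+x^m)$ we have $a=mF$, so $\bar a(x_c)=1/2$.

For the last claim, take $F=(\ln x)/\beta$ on $[1,e^\beta]$, with $\beta>1$. Then $1/a$ is uniform on $(1,\beta)$ among the fibers broken before failure. By (14), $k_c$ is continuous in $\beta$. As $\beta\to\infty$, we have $\bar a(x_c)=(\ln\beta)/(\beta-1)\to0$, so (3) gives $k_c\to1/2$. As $\beta\to1$, the size distribution tends to the proper law $s^{s-1}e^{-s}/s!$, while its mean diverges. Then $L(p)\to0$ for every $p<1$, and $k_c\to1$. ∎

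Evaluating $\bar a(x_c)$ for the two families studied in [6] gives

$$k_c^{\rm uniform}=\frac1{3-2\ln2},\qquad k_c^{\rm Weibull}=\Big[1-m+\frac1{1-e^{-1/m}}\Big]^{-1}.\tag{18}$$

In the Weibull case $w\propto e^{-a/m}$, so $k_c$ increases with $m$. For large steps, (13) gives instead $k_c=\sigma(x)/\sigma_c$, where $x$ solves $\sigma(x)/\sigma_c+F(x)/F_c=1$. These formulas have the following values.

| Thresholds | $k_c$, quasi-static | $k_c$, large steps |
|---|---|---|
| Uniform on $(0,1)$ | $0.6197$ | $(\sqrt5-1)/2=0.6180$ |
| Weibull, $m=1$ | $1-1/e=0.6321$ | $0.60$ |
| Weibull, $m=2$ | $\sqrt e-1=0.6487$ | $0.71$ |
| Weibull, $m=5$ | $0.6593$ | $0.82$ |
| Weibull, $m\to\infty$ | $2/3$ | $1$ |

We next determine how the terminal value $k_c(N)$ varies from sample to sample. A finite-size exponent $1/3$ was proposed for the Gini index in [10] by a scaling argument. For $k$ we obtain the full limit law.

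**Result 3.** *Under quasi-static loading of a convex distribution,*

$$\frac{k_c(N)-k_c}{\gamma_N}\Rightarrow Z,\qquad\gamma_N=\frac{k_c(1-k_c)}{F_c}\Big(\frac{4U^2}{\lambda^2N}\Big)^{1/3}.\tag{19}$$

*Proof.* Let $t(x)$ count the avalanches started up to strain $x$. Fibers fail at rate $[N-n(x)]r(x)$ per unit strain. A failure starts a new avalanche exactly when $G=M$ just before it. Since $dM=(N-n)\mathbf 1\{G=M\}dx$, the process $t(x)-\int_0^xr\,dM$ is a martingale. Its variance on $[0,b]$ is $O(N)$.

Apply Doob's inequality. Then integrate by parts, using (4) and the bounded variation of $r$. Uniformly on $[0,b]$,

$$t(x)=N\tau(x)+O_P(\sqrt N),\qquad\tau(x)=\int_0^{\min(x,x_c)}(1-a)\,dF.$$

Put $\kappa=F/(F+\tau)$. This function is strictly increasing, and equals $1/(2-\bar a)$ for $x\le x_c$. Combining the estimates for $n$ and $t$ with (3) gives, uniformly over stable strains,

$$k\le\frac n{n+t}=\kappa(x)+O_P(\sqrt N/n).\tag{20}$$

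The counts $n/N$, $t/N$ and $t_1/N$ increase with the load and have continuous limits, so they converge uniformly. The inequality $2/e>2/3$ in (17) is strict. Hence for any fixed $x'>0$, with probability tending to one, equality holds in (3) at all stable strains $x\ge x'$. Uniformly over these strains,

$$k=\kappa(x)+O_P(N^{-1/2}).\tag{21}$$

In particular, $k_c(N)=\kappa(X_c)+O_P(N^{-1/2})$. Since $\tau'(x_c)=0$ and $F'(x_c)=U/x_c$, we have $\kappa'(x_c)=Uk_c(1-k_c)/(x_cF_c)$. Equation (6) now gives (19). ∎

We turn to the Hirsch index. For independent sizes with a tail $s^{-3/2}$, one would expect the exponent $2/5$ (see e.g., [16] for the independent case). Here the avalanches are dependent, and their law changes with the load and the step size. Let $\phi$ and $\Phi$ be the standard normal density and distribution function, and define

$$\Psi(z)=\int_1^\infty w^{-5/2}\Big[\phi\Big(\frac z{\sqrt w}\Big)+\frac z{\sqrt w}\Phi\Big(\frac z{\sqrt w}\Big)\Big]dw.$$

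This function is increasing, with $\Psi(0)=2/(3\sqrt{2\pi})$ and $\Psi(z)\sim z/2$ as $z\to\infty$.

**Result 4.** *Let $0\le\delta_N=o(\sqrt N)$ and $d=\delta_N/x_c$. Then $h_c/h_*\to1$, where $h_*$ is the unique positive solution of*

$$h_*^{5/2}=\frac{NU}\lambda\,\Psi\Big(\frac d{\sqrt{h_*}}\Big).\tag{22}$$

*In particular,*

$$h_c\simeq\begin{cases}\Big(\dfrac{2UN}{3\sqrt{2\pi}\,\lambda}\Big)^{2/5},&\delta_N\ll N^{1/5},\\[3mm]\Big(\dfrac{UN\delta_N}{2\lambda x_c}\Big)^{1/3},&N^{1/5}\ll\delta_N\ll N^{1/2}.\end{cases}\tag{23}$$

*The first line includes quasi-static loading and every fixed load step.*

*Proof.* We may take $\delta_N>0$. It suffices to show that, for integers $s$ of the order of $h_*$, the terminal count satisfies

$$A(s)=[1+o_P(1)]\,\frac{NU}\lambda\,s^{-3/2}\,\Psi(d/\sqrt s).\tag{24}$$

Indeed, the deterministic factor decreases in $s$ and equals $h_*$ at $s=h_*$. Taking $s\simeq(1\pm\eta)h_*$ then traps $h_c$ between these two values, for any small $\eta>0$.

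*Scales.* Pass to a subsequence on which $d/\sqrt s\to z\in[0,\infty]$. Put $\omega=s^{-1/2}$ if $z<\infty$, and $\omega=d/s$ if $z=\infty$. Equation (22) shows that $s^2$ is of order $N\omega$ and that $s\ge cN^{2/5}$. If $z=\infty$, it also shows that $\omega^3$ is of order $d^2/N$. Thus, for large $N$,

$$cN^{-1/5}\le\omega\to0,\qquad s\omega^2\ge1,\qquad d\le Cs\omega,\qquad s/N=o(\omega).\tag{25}$$

Label a step starting at strain $x$ by $v=\lambda(x_c-x)/(x_c\omega)$. Define

$$\mathcal N=\frac{NU\omega^2}{\lambda d},\qquad p_0=\frac d{s\omega}.$$

By (25), $p_0\le C$, $\mathcal N\to\infty$ and $\sqrt N/\delta_N=o(\mathcal N)$.

We have $\sigma_c-\sigma(x)\sim U\lambda(x_c-x)^2/(2x_c)$ near $x_c$. By (4), the number of steps with label at most $v$ is therefore $\mathcal N[v^2/2+o_P(1)]$ for each fixed $v\ge0$. With probability tending to one, it is also at most $C\mathcal Nv^2$ for all $v\ge1$. By (6), no label is below $-o_P(1)$. The interval in the Lemma has length $O(s/N)$.

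Fix a small $\eta>0$ and divide the steps into three groups.

*Steps with $v<\eta$.* Here $P_\ell\le Cp_0$. This follows from (9) and (10) if $z<\infty$, and is trivial if $z=\infty$, where $p_0=1$. These steps contribute at most $C\eta^2\mathcal Np_0$ to $\sum_\ell P_\ell$.

*Steps with $v>1/\eta$.* Monotonicity of $a$ gives $xr_+\le a(y_s)[1+O(s/N)]$. Also $1-a(y)\ge c(x_c-y)$ for $y\le x_c$. So the upper bound in (10) has $\varepsilon\ge cv\omega$ and $\theta\le Cd$. By (25), the three terms of (8) are at most $Cp_0$ times $v^{-5}$, $v^{-4}$ and $v^{-3}$. Summing over dyadic ranges of $v$, these steps contribute at most $C\eta\,\mathcal Np_0$.

*Steps with $\eta\le v\le1/\eta$.* Both bounds in (10) have $\theta=d[1+o(1)]$ and $\varepsilon=v\omega[1+o(1)]$, uniformly.

Suppose first that $z<\infty$. Apply Stirling's formula to (7) with $j=ws$. The bound $\theta j^{-3/2}$ justifies dominated convergence, and gives uniformly in this group

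$$\frac{P_\ell}{p_0}\to J(v)=\int_1^\infty w^{-3/2}\phi\Big(\frac{z-vw}{\sqrt w}\Big)dw.$$

The identity $\int_0^\infty u\,\phi(y-u)\,du=\phi(y)+y\Phi(y)$ shows that $\int_0^\infty vJ(v)\,dv=\Psi(z)$.

Suppose now that $z=\infty$. The bounding variables have mean $(s/v)[1+o(1)]$ and variance $O(s^3/d^2)=o(s^2)$. Thus $P_\ell\to J(v)=\mathbf 1\{v<1\}$, uniformly away from $v=1$, and $\int_0^\infty vJ(v)\,dv=1/2$.

Adding the three groups and letting $\eta\to0$ yields

$$\sum_\ell P_\ell=\mathcal Np_0\Big[\int_0^\infty vJ(v)\,dv+o_P(1)\Big].$$

Here $\mathcal Np_0=NU\omega/(\lambda s)\to\infty$. In both cases, (11) gives (24). ∎

We have used the rank definition of $h$, as in Fig. 1(b) of [6] and in [10]. The variant also mentioned in [6], which requires $h$ avalanches of size exactly $h$, can only be smaller. So it too is $o(\sqrt N/\log N)$ under quasi-static loading.

Finally, we analyze the stopping rule of [6]. The bundle is loaded quasi-statically, and loading stops at the first stable state with $k\ge k_*$. To exclude the noise of the earliest events, monitoring begins once $N^{2/3}$ fibers have broken.

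**Result 5.** *(a) Take $k_*=0.63$. For any Weibull distribution with $m\ge1$ and any scale, with probability tending to one, loading stops before failure at a load above $0.98\,W_c$.*

*(b) For a convex distribution, take $k_*=k_c-q\gamma_N$ with $q\ge0$ fixed. The probability of failing before the stop tends to $\Pr(Z<-q)$. On the surviving samples, the unused strength is $O_P(N^{1/3})$. In contrast, any preset load leaves an unused strength of order at least $\sqrt N$ on its surviving samples.*

*Proof.* Define $x_*$ by $\kappa(x_*)=k_*$. In (a), put $x_\pm=x_*\pm\eta$ with a small fixed $\eta$. In (b), put $x_\pm=x_*\pm N^{-2/5}$.

The error in (20) is $O_P(N^{-1/6})$ at every monitored state. Use (20) at small strains and (21) elsewhere. With probability tending to one, $k<k_*$ at all monitored stable strains below $x_-$, and $k>k_*$ at all stable strains above $x_+$.

The strains just below $X_c$ are stable. Therefore the bundle is stopped intact if $X_c>x_+$, at a load of at least $M(x_-)\ge G(x_-)$. It fails first if $X_c<x_-$.

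(a) The avalanche sizes do not depend on the scale of the thresholds. By (18), $k_c\ge1-1/e>0.63$, so $x_*<x_c$. For small $\eta$, the bundle therefore survives with probability tending to one. By (16),

$$a(x_*)\ge2\bar a(x_*)=2(2-1/0.63)>0.825.$$

For Weibull thresholds, $\sigma/\sigma_c=(ae^{1-a})^{1/m}$. Hence $\sigma(x_*)/\sigma_c\ge0.825\,e^{0.175}>0.982$. Taking $\eta$ small and using (4) proves the claim.

(b) Expanding $\kappa$ at $x_c$ gives

$$x_\pm=x_c-q\,x_c\Big(\frac4{U\lambda^2N}\Big)^{1/3}+o(N^{-1/3}).$$

The failure probability then follows from (6). Both $x_-$ and $X_c$ lie within $O_P(N^{-1/3})$ of $x_c$, so (5) gives $W_c-G(x_-)=O_P(N^{1/3})$.

For any deterministic load $W_N$, Daniels' normal limit gives

$$\Pr\big(0\le W_c-W_N\le\eta\sqrt N\big)\le C\eta+o(1)$$

for every $\eta>0$. This is the last claim. ∎

## IV. Summary & Discussions

We have derived the terminal Kolkata and Hirsch indices of the random equal-load-sharing FBM, for both quasi-static and stepwise loading.

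The near universality of $k_c$ found in [6] has a simple cause. For convex distributions under quasi-static loading, asymptotically at least a fraction $2/e$ of the avalanches have size one. The fixed point then lies on the first straight segment of the Lorenz curve, and depends only on the mean avalanche size. For uniform thresholds, our value $0.6197$ agrees with the reported $0.62\pm0.03$. For Weibull moduli from $1$ to $5$, our limits run from $0.632$ to $0.659$. The largest of these lie slightly above the reported $0.63\pm0.02$.

The golden ratio, noted in [6] and derived in [10], is exact for uniform thresholds with large steps. It is not the quasi-static value, although the two differ by less than $0.002$. With large steps the near universality is lost, as the table shows. The square-root response used in [10] is generic near failure, but $k$ depends on the entire loading history.

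Result 4 also accounts for the two earlier scalings of $h_c$. The local exponent of $\sqrt N/\ln N$ is $1/2-1/\ln N$. Over the sizes simulated in [6] it runs from $0.38$ to $0.41$, which is hard to distinguish from $2/5$. For uniform thresholds and the step $\delta=10$ used in [10], the second line of (23) gives $(5N/2)^{1/3}$, exactly their expression. The two lines of (23) cross only near $N=10^9$ for that step. The $N^{1/3}$ law at fixed step is thus a long transient.

For safe loading, monitoring $k$ leaves a fraction of order $N^{-2/3}$ of the strength unused when the shape of the distribution is known. A preset load leaves a fraction of order at least $N^{-1/2}$. At $q=0$ the limiting risk is one half, in line with the simulations of [6]. When neither the Weibull modulus nor the scale is known, the single threshold $0.63$ still suffices.

All these statements are asymptotic in $N$. In a finite bundle the margin $k_c-k_*$ should be several times $\gamma_N$, which for $k_*=0.63$ and $m$ near $1$ requires very large $N$. We have not analyzed stopping rules based on $h$, avalanches measured by energy, or local load sharing. The last two would be needed for a quantitative comparison with acoustic emission experiments.
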